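# Collapse of the superfluid phase of spin-1/2 bosons in a two-dimensional optical lattice at weak spin interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the finite temperature superfluid of the spin-1/2 bosonic Hubbard model on the square lattice is limited by a weak spin-spin interaction $U_2$. For both signs of $U_2$ and any $\eta>0$, we prove that the counterflow stiffness is smaller than every power of $1/\ln(t/|U_2|)$ once $kT/t$ exceeds $[\ln(t/|U_2|)]^{-1+\eta}$. For $U_2\le0$ the same holds for the total superfluid density, which vanishes at every $T>0$ when $U_2=0$. With the usual universal jump criterion, the Berezinsky-Kosterlitz-Thouless temperature therefore tends to zero with $U_2$. The bound has the exponent predicted by the renormalization group, up to the arbitrarily small loss $\eta$.

## I. Introduction

Bosonic atoms with internal states, loaded in an optical lattice, realize Hubbard models in which superfluidity and magnetism are coupled. The simplest example has two states, $0$ and $\Lambda$, a spin-independent repulsion $U_0$, and a spin-dependent interaction $U_2$ that converts pairs of one species into the other [1].

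The ground state of these spin-1/2 bosons on the square lattice was studied in Ref. [2]. De Forges de Parny, Hébert, Rousseau and Batrouni [3] then obtained the finite temperature phase diagram by quantum Monte Carlo (QMC) simulations, for $|U_2|/U_0=0.1$ and sizes $L\le14$. For both signs of $U_2$ they found a superfluid bounded by a Berezinsky-Kosterlitz-Thouless (BKT) line, which they located with the universal jump criterion [4]. Related mixtures have been treated by QMC [5] and by vortex renormalization [6].

At $U_2=0$ the model has SU(2) symmetry. The perturbative renormalization group then predicts that no stiffness survives at long distances [7], and that a weak anisotropy restores a transition at a temperature of order $t/\ln(t/|U_2|)$ [8]. The standard rigorous tools do not detect this effect. Mermin-Wagner arguments [9,10] exclude long range order but allow a BKT phase, and sum rules [11] bound the stiffness by the kinetic energy, which stays finite as $U_2\to0$.

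For classical spins, exponential decay at all temperatures was recently proved in the isotropic case [12,13], and Pei showed that it survives a small anisotropy [14]. The general strategy of using a non-abelian symmetry on many length scales to remove the cost of a twist belongs to these works. They rely on a positive Gibbs weight for the spins being rotated, which is not available for bosons. We know of no rigorous bound for a quantum Bose mixture that forces the transition temperature to zero.

In this paper we prove such a bound, with the predicted exponent up to an arbitrarily small loss. It holds at any $t/U_0$ and any chemical potential, without a cutoff on the occupation numbers. Section II introduces the model, the result and the tools. Sections III and IV treat the cases $U_2>0$ and $U_2\le0$. Section V discusses what remains open.

## II. Spin-1/2 model

We set $t=k=1$ and work in the grand canonical ensemble on the $L\times L$ torus. The Hamiltonian of Ref. [3] is

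$$
\begin{aligned}
H={}&-\sum_{\sigma,\langle xy\rangle}(a^\dagger_{\sigma x}a_{\sigma y}+\text{H.c.})+\sum_x\Big[\frac{U_0}{2}n_x(n_x-1)-\mu n_x\Big]\\
&+U_2\sum_x\Big[n_{0x}n_{\Lambda x}+\frac12\big(a_{0x}^{\dagger2}a_{\Lambda x}^2+\text{H.c.}\big)\Big],
\end{aligned}\tag{1}
$$

with $n_x=n_{0x}+n_{\Lambda x}$ and $|U_2|\le U_0/2$. Let $\psi_x$ be the spinor with components $\psi_{\pm x}=(a_{0x}\pm a_{\Lambda x})/\sqrt2$, and let $S^a_x=\frac12\psi_x^\dagger\sigma^a\psi_x$. The second line of (1) equals

$$
U_2\sum_x\big[2(S_x^3)^2-n_x/2\big].\tag{2}
$$

The numbers of $+$ and $-$ particles are therefore separately conserved. Let $W_\pm$ be the winding numbers of their world lines along the first lattice direction, and let $W=W_++W_-$. The superfluid density measured in Ref. [3] is $\rho_s=\langle W^2\rangle/2\beta$ [15]. The variance of $W_+-W_-$ measures the counterflow stiffness. We put

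$$
\xi=\min(L,1/|U_2|),\qquad\lambda=\ln\xi .
$$

**Theorem.** *Fix $U_0>0$, $\mu$, $T_0>0$, $0<\eta<1$ and $M>0$. There is $\xi_0$ such that, whenever $\xi\ge\xi_0$ and $\lambda^{-1+\eta}\le T\le T_0$,*

$$
\langle(W_+-W_-)^2\rangle\le\lambda^{-M}.\tag{3}
$$

*If $U_2\le0$, then also*

$$
\rho_s\le T\lambda^{-M}.\tag{4}
$$

From now on $1/T_0\le\beta\le\lambda$. Constants $C,c>0$ are independent of $\beta$, $L$ and $U_2$. Distances are in the sup norm, $\|\cdot\|_p$ is the Schatten norm, and $X(f)=\sum f(x)X_x$ for a family $X$ indexed by sites or bonds. Number-conserving operators are direct sums of finite matrices, and the repulsion makes all traces below converge.

### A. Twists and thermal bounds

Fix a spin axis $c$. On each bond $e=(x,i)$ from $x$ to $x+e_i$, replace the hopping by $-\psi^\dagger_{x+e_i}e^{iA_e\sigma^c/2}\psi_x+\text{H.c.}$ This gives

$$
H(A)=H+j^c(A)+\tfrac12\tau(A^2)+\dots,
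$$

which defines the current $j_e^c$ and the kinetic term $\tau_e$. Direct commutation gives

$$
i[S^c(f),H]=j^c(\nabla f)+v^c(f),\qquad i[S^c(f),j^c_e]=(\nabla f)_e\,\tau_e,\tag{5}
$$

where $v^c_x=2iU_2[S^c_x,(S^3_x)^2]$. For a unit vector $u$, take $A_{(x,i)}=\theta u_i/L$ and define

$$
\Upsilon_c(u)=-\partial_\theta^2\ln\operatorname{Tr}e^{-\beta H(A)}\big|_{\theta=0},\qquad\Upsilon=\Upsilon_1+\Upsilon_2+\Upsilon_3 .
$$

Then $\langle(W_+-W_-)^2\rangle=4\Upsilon_3(e_1)$.

**Lemma 1.** *Let $0\le w_x\le U_0/8$ and $\mathcal Z=\operatorname{Tr}e^{-\beta H}$.*

*(a) In the Gibbs state of $H-\sum w_xn_x^2$, one has $\langle n_x^p\rangle\le C_p$ for all $p$.*

*(b) For each axis $c$, $\operatorname{Tr}e^{-\beta(H(A)-\sum w_xn_x^2)}$ is largest at $A=0$. In particular $\Upsilon_c\ge0$.*

*(c) If the real numbers $|A^c_e|$ and $w_x$ are smaller than a suitable constant, then*

$$
\operatorname{Tr}e^{-\beta\left(H+\sum_cj^c(A^c)-\sum w_xn_x^2\right)}\le\mathcal Z\,e^{C\beta\left(\sum (A_e^c)^2+\sum w_x\right)}.
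$$

*Proof.* (a) The inequality $s\ge1-e^{-s}$, used in the energy basis, gives the standard bound [16]

$$
\beta\langle B^\dagger[H_w,B]\rangle\ge\langle B^\dagger B-BB^\dagger\rangle,
$$

where $H_w$ is the perturbed Hamiltonian. Take $B=\psi_{\sigma x}n_x^q$ and sum over $\sigma$. The right side is at least $-C\langle(1+n_x)^{2q}\rangle$.

On the left, removing a particle lowers the on-site energy by at least $U_0n_x/4-C$. The hopping contributes hopping operators multiplied by polynomials in $n_x$ of degree at most $2q$. Hence the numbers $m_p=\max_x\langle(1+n_x)^p\rangle$ obey

$$
m_{2q+2}\le Cm_{2q+1}\le Cm_{2q+2}^{(2q+1)/(2q+2)},
$$

so they are bounded.

(b) Use the occupation basis in which $\sigma^c$ is diagonal. For $c=3$ the interaction is diagonal. For $c=1,2$ its off-diagonal part is a pair conversion, whose coefficient is made negative by rephasing one species. All terms in the world line expansion are then positive, and $A$ only multiplies them by phases.

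(c) By convexity of $\ln\operatorname{Tr}\exp$, it suffices to treat one axis with $A=3A^c$. We have

$$
H+j^c(A)\ge H(A)-C\sum_{e=\langle xy\rangle}A_e^2(n_x^2+n_y^2).
$$

Remove $A$ from $H(A)$ by (b). Then switch off the $n_x^2$ terms linearly, bounding the derivative of the logarithm of the trace by (a). ∎

### B. Locality

A *local operator* is a number-conserving polynomial of degree at most four in the fields of one site or bond, with bounded coefficients. Operators act by left multiplication on Hilbert-Schmidt vectors $\Psi$. Put $\|\Psi\|_{(p)}=\max_x\|(1+n_x)^p\Psi\|_2$. A local operator satisfies $\|X\Psi\|_{(p)}\le C\|\Psi\|_{(p+2)}$.

The next lemma uses the truncation method known for bosonic light cones [17].

**Lemma 2.** *(a) For real $s$, $\|e^{-isH}\Psi\|_{(p)}\le C(1+|s|)^{2p}\|\Psi\|_{(p)}$.*

*(b) For each $M$ there is $p$ such that, for local operators $X,Y$ at distance $d$,*

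$$
|\langle\Phi,[e^{isH}Xe^{-isH},Y]\Psi\rangle|\le\frac{C(1+|s|)^C}{(1+d)^M}\|\Phi\|_{(p)}\|\Psi\|_{(p)} .
$$

*Proof.* (a) Let $r=1+|s|$ and $\mathcal N=1+\sum_ye^{-|y-x|/r}n_y$. A hop next to $y$ changes $\mathcal N$ by at most $Ce^{-|y-x|/r}/r$. The Cauchy-Schwarz inequality, applied to each hopping term, gives $\pm i[H,\mathcal N^{2p}]\le(C/r)\mathcal N^{2p}$. Thus $\|\mathcal N^p\Psi\|_2$ grows by a bounded factor during the time $|s|$. Initially it is at most $Cr^{2p}\|\Psi\|_{(p)}$.

(b) By (a) we may assume $d\ge C(1+|s|)^4$. Consider the ball of radius $d/2$ around $X$. Multiply $X$, and each hopping term touching the ball, by the projector onto at most $\sqrt d$ particles on its support. Call the results $X'$ and $H'$. Then

$$
\begin{aligned}
e^{isH}Xe^{-isH}-e^{isH'}X'e^{-isH'}={}&(e^{isH}-e^{isH'})Xe^{-isH}+e^{isH'}(X-X')e^{-isH}\\
&+e^{isH'}X'(e^{-isH}-e^{-isH'}).
\end{aligned}
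$$

Use Duhamel's formula with $H-H'$ acting on vectors evolved by $H$. By (a), each term applied to $\Psi$ has norm at most $C(1+|s|)^Cd^{-M}\|\Psi\|_{(p)}$, for $p$ large.

The bond terms of $H'$ touching the ball have norm at most $C\sqrt d$. The Lieb-Robinson bound holds for bounded bond terms and arbitrary on-site terms, with a velocity proportional to the bond norm [18]. Up to an error $Cd^Ce^{C\sqrt d|s|-cd}$ in norm, it lets us evolve $X'$ with the terms inside the ball only.

The resulting operator $X''$ commutes with $Y$. With $\Delta=e^{isH}Xe^{-isH}-X''$, the matrix element equals $\langle\Phi,\Delta Y\Psi\rangle-\langle Y^\dagger\Phi,\Delta\Psi\rangle$, and both terms obey the bound. ∎

### C. Filtered rotations

Let $\varrho=e^{-\beta H}/\mathcal Z$, $\Omega=\varrho^{1/2}$ and $\mathcal LX=\beta[H,X]$, so that $e^{-s\mathcal L}X=\varrho^sX\varrho^{-s}$. Write $X[s]=e^{is\mathcal L}X$. A *filter* is a smooth compactly supported function $m(\omega)=\int\hat m(s)e^{is\omega}ds$. The map $m(\mathcal L)X=\int\hat m(s)X[s]\,ds$ is bounded in every Schatten norm.

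The symmetric form $(X|Y)=\operatorname{Tr}(\Omega X\Omega Y)$ is positive on Hermitian operators. With $\Theta=2\sinh(\mathcal L/2)/\mathcal L$, the Duhamel product is $(\Theta X|Y)$, and

$$
\langle i[X,Y]\rangle=(-i\mathcal L\Theta X|Y).\tag{6}
$$

Fix a real even filter $\gamma$ with $\gamma(0)=1$, and write $\gamma$ also for $\gamma(\mathcal L)$. For $q=\gamma S^a(f)$ define

$$
\partial^a_fX=i[q,X],\qquad
\partial^{a*}_fX=-i[\cosh(\mathcal L/2)q,X]-i\{\sinh(\mathcal L/2)q,X\}.\tag{7}
$$

Cyclicity of the trace gives $(\partial_f^{a*}X|Y)=(X|\partial^a_fY)$. We write $\partial_x^a$ when $f=1_x$. Similar filtered derivations are used in quantum Gibbs samplers [19].

The lengths in our construction lie between $\ell_*=\xi^\nu$ and $\ell_*^C$. The number $\nu>0$ is chosen last. Prefactors may depend on it, but exponents do not. We use the following terms.

- An *observable* is a polynomial of bounded degree in filtered local operators $m(\mathcal L)X$, whose coefficients have absolute sum at most $\ell_*^C$. It has *range* $r$ if all its $X$ lie within distance $r$ of the origin. Its translates are written $O_z$.
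- A *vector* is a triple of observables $O^c$ that transforms as a vector when the operators $X$ are spin rotated inside the filters.
- A *divergence* is an observable of the form $\sum_{a,x}\partial^{a*}_xZ_{a,x}$, where the $Z_{a,x}$ are observables.
- A number is *negligible* if it is $O(\ell_*^{-M}+\ell_*^C\xi^{-c})$ for every $M$. We write $\approx$ for equality up to such numbers. For operators, this refers to matrix elements between vectors $O\Omega$ and $O'\Omega$, with $O,O'$ observables.

Negligible numbers stay negligible when multiplied by powers of $\ell_*$ or $\beta$, and when raised to a fixed positive power.

Moving a power of $\varrho$ through an observable only changes its filters. Thus $(O|O')$ is a matrix element of the kind just described, and Lemmas 1(a) and 2 give two rules.

**Rule 1.** *The commutator of two observables at distance $d$ has matrix elements $O(\ell_*^Cd^{-M})$ for every $M$. By adjointness, the same bound holds for $(G|O)$ if $G$ is a divergence at distance $d$ from $O$.*

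**Rule 2.** *If $m(0)=1$, then $\sum_xi[m(\mathcal L)S^a_x,\cdot\,]$ acts on observables as the infinitesimal spin rotation, up to a negligible error. In particular, for a vector,*

$$
\sum_x\partial^a_xO^c\approx-\sum_d\epsilon_{acd}O^d.\tag{8}
$$

Rule 1 follows by expanding the commutator with the Leibniz rule. For Rule 2, let $S=\sum_xS_x^a$. Equation (5) gives

$$
\big[S[s],X[s']\big]=[S,X][s']-\beta\int_{s'}^s\sum_y\big[v_y^a[s''],X[s']\big]ds''.
$$

The sum over $y$ converges uniformly in $L$ by Lemma 2(b), and it carries a factor $|U_2|\le1/\xi$. Integrating over $s$ and using $\int\hat m=1$ proves the rule.

### D. Size of the fluctuations

Put $|||O|||_p=\|\varrho^{1/2p}O\varrho^{1/2p}\|_p$, so that $|||O|||_2^2=(O|O)$ for Hermitian $O$. Observables contain only bounded frequencies $\omega$, so $e^{s\mathcal L}$ acts on them as a filter. Hölder's inequality then gives

$$
|||OO'|||_p\le C|||O|||_{2p}|||O'|||_{2p}.
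$$

For even $p$, $|||O|||_p^p$ is a matrix element of $O$. A negligible observable therefore has negligible norms.

A *test function of scale $\ell$* is a real function $f$ supported in a box of side $C\ell$, with $|\nabla f|\le C/\ell$. We write $O=\mathcal O_\ell(\alpha)$ if

$$
|||\,[Q_1,[\dots[Q_k,O]]]\,|||_p\le C\alpha\beta^{k/2}\tag{9}
$$

for $k\ge0$ and even $p$. Here $Q_i=m_i(\mathcal L)S^{a_i}(f_i)$, with $m_i(0)=1$ and $f_i$ of scale $\ell$. The constant and the required smallness of $\nu$ may depend on $k$, $p$ and the filters. Only finitely many of these will be needed. The Leibniz rule shows that

$$
\mathcal O_\ell(\alpha)\,\mathcal O_\ell(\alpha')=\mathcal O_\ell(\alpha\alpha').
$$

**Lemma 3.** *If $g$ has scale $\ell$ and $m_0$ is a filter with $m_0(0)=0$, then $m_0(\mathcal L)S^a(g)=\mathcal O_\ell(\sqrt\beta)$. Consequently, by (7), both $\partial^a_g$ and $\partial^{a*}_g$ map $\mathcal O_\ell(\alpha)$ to $\mathcal O_\ell(\alpha\sqrt\beta)$.*

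*Proof.* We use complex rotations, as in Ref. [10]. Let $B,B_1,B_2,\dots$ denote unfiltered operators $S^a(f)$ with $f$ of scale $\ell$. Write $X\in\mathcal S_p(\alpha)$ if

$$
\|[B_1,[\dots[B_k,X]]]\|_p\le C_k\alpha\beta^{k/2}\quad\text{for all }k\ge0.
$$

These classes multiply according to Hölder's inequality.

We first show that $\varrho^{1/p+is}\in\mathcal S_p(1)$, with constants polynomial in $s$. Let

$$
V=e^{z_1B_1}\cdots e^{z_kB_k},\qquad|z_i|\le r=\frac{c}{(1+|s|)\sqrt\beta}.
$$

Conjugation by $V$ acts on each spinor by a matrix in $SL(2,\mathbb C)$. This matrix differs from the identity by $O(r)$ and varies by $O(r/\ell)$ along a bond. Hence $VHV^{-1}-H$ is supported on $O(\ell^2)$ sites and consists of:

- currents with complex coefficients $O(r/\ell)$;
- hopping terms with coefficients $O(r^2/\ell^2)$;
- on-site terms bounded by $Cr|U_2|n_x^2$.

The Hermitian part of $(1+ips)VHV^{-1}$ is therefore bounded below by an operator as in Lemma 1(c), with

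$$
\beta\Big(\sum A^2+\sum w\Big)\le C\big(1+\sqrt\beta\,|U_2|\ell^2\big)\le C.
$$

This bound is independent of $\ell$ because the dimension is two. The inequality $\|e^X\|_p\le\|e^{(X+X^\dagger)/2}\|_p$ [20] now gives $\|V\varrho^{1/p+is}V^{-1}\|_p\le C$. Cauchy's estimate for $\partial_{z_1}\cdots\partial_{z_k}$ at zero proves the claim.

It follows that, for every filter $m$,

$$
X\in\mathcal S_{2p}(\alpha)\ \Longrightarrow\ m(\mathcal L)X\,\varrho^{1/2p}\in\mathcal S_p(\alpha).\tag{10}
$$

Indeed, this operator equals $\int\hat m'(s)\varrho^{1/4p-is}X\varrho^{1/4p+is}ds$, with $m'=e^{\omega/4p}m$. The constants grow polynomially in $s$ when $m$ is replaced by $e^{is\omega}m$.

Let $O_k$ be a $k$-fold commutator as in (9) of $O_0=m_0(\mathcal L)S^a(g)$. We prove by induction that

$$
m(\mathcal L)O_k\,\varrho^{1/p}\in\mathcal S_p(\beta^{(k+1)/2})\tag{11}
$$

for all $m$ and $p$, with the same polynomial growth. This implies the lemma.

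For $k=0$, apply (10) to $X=[S^a(g),\varrho^{1/2p}]$ with the filter $mm_0/(1-e^{-\omega/2p})$.

For the next commutator, with $Q=m_1(\mathcal L)B$, write

$$
[Q,O_k]=\int\hat m_1(s)\,e^{is\mathcal L}[B,O']\,ds,\qquad O'=O_k[-s].
$$

With $P=\varrho^{1/4p}$,

$$
P[B,O']P=[B,PO'P]-[B,P]O'P-PO'[B,P].
$$

By (11), each term on the right belongs to $\mathcal S_{2p}(\beta^{(k+2)/2})$. Applying (10) with the filter $e^{is\omega+\omega/4p}m$ and integrating over $s$ gives (11) for $k+1$. ∎

**Lemma 4.** *Let $G$ be a Hermitian vector divergence of range $C\ell'$, with $G=\mathcal O_{\ell'}(\alpha/\ell')$ and $\alpha\ge c$. Let $\ell\ge\ell'$, and let $h$ be real, supported on $C\ell^2$ sites, with $|h|\le C/\ell$. Then $G(h)=\mathcal O_\ell(\alpha)$.*

*Proof.* For $k=0$ in (9), expand

$$
|||G(h)|||_p^p=\sum_{z_1,\dots,z_p}\operatorname{Tr}\prod_{i=1}^p h(z_i)G_{z_i}\varrho^{1/p}.
$$

If one $z_i$ is farther than $C\ell'$ from all the others, the trace is the pairing of the divergence $G_{z_i}$ with a distant observable. It is negligible by Rule 1. The remaining tuples form at most $p/2$ clusters, so there are at most $C(\ell\ell')^p$ of them. Each contributes at most $C(\alpha/\ell\ell')^p$ by Hölder's inequality.

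For $k\ge1$, apply the commutators to $G_z$ one at a time. At each step write

$$
f_i=f_i(z)+(\ell'/\ell)\tilde f_i+f_i^{\rm far}.
$$

Here $\tilde f_i$ has scale $\ell'$, and the bounded function $f_i^{\rm far}$ vanishes within distance $\ell'$ of the observable obtained so far. The far part is negligible by Rule 1. The constant part only rotates spin indices, by Rule 2.

The terms in which all $k$ parts are constant give a sum $G(h')$ with $|h'|\le C|h|$, which was bounded above. Every other term has norm at most $C(\ell'/\ell)(\alpha/\ell')\beta^{k/2}$. Since $\sum|h|\le C\ell$, these terms add up to at most $C\alpha\beta^{k/2}$. ∎

## III. $U_2>0$ case

We now prove (3). The derivation does not use the sign of $U_2$, so it will also serve in Sec. IV.

The idea is as follows. A single rotation with profile $f$ produces the twist $\nabla f$, whose spatial mean is zero. Two rotations about different axes produce a twist $f\nabla g$ about the third axis, whose mean need not vanish. They can therefore imitate a uniform twist, at the price of extra fluctuations. We reduce these fluctuations by averaging over many length scales, and then repeat the construction with the improved rotations.

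### A. Dressed currents

Let $D^c_e=\beta\gamma\Theta j^c_e$. A *dressed current* is a family $Y_e=D_e-F_e$, where the $F_{(x,i)}$ are the translates of two Hermitian vector divergences $F_{(0,1)}$, $F_{(0,2)}$ of range at most $\ell_*^C$. To it we associate the vector divergences

$$
R^c_y=\partial^{c*}_y1-F^c(\nabla1_y).
$$

By (5) and (7),

$$
R^c(g)=\partial_g^{c*}1-F^c(\nabla g)=Y^c(\nabla g)+\beta\gamma\Theta v^c(g).\tag{12}
$$

Moreover $\sum_y(R_y^c|O)=\sum_y\langle\partial_y^cO\rangle$. Equation (8) then gives, for every vector $O$,

$$
\sum_{c,y}(R^c_y|O^c)\approx0.\tag{13}
$$

Because of the sum over $c$, this does not require the Gibbs state to be rotation invariant.

Fix a unit vector $u$. We abbreviate $Y=\sum_iu_iY_{(0,i)}$, and similarly $D$ and $F$. Let $\varphi(y)=u\cdot y$, with coordinates in $(-L/2,L/2]$. Define

$$
\langle\!\langle O,O'\rangle\!\rangle=\sum_{c,z}(O_z^c|O'^c),\qquad
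\mathcal K(O)=\sum_c(R^c(\varphi)|O^c),\qquad
\mathcal E(u)=\mathcal K(Y).
$$

The first form is symmetric and positive semidefinite on Hermitian operators. The function $\mathcal E$ extends to a quadratic form in $u$. We write $\mathcal K_0$ for $\mathcal K$ when $F=0$.

We have $\nabla\varphi=u$ except on a seam of $O(L)$ bonds at distance of order $L$, where $\nabla\varphi=O(L)$. By Rule 1 the seam is negligible whenever one side of the pairing is a divergence. So is the $v$ term of (12) when paired with a divergence. Thus, for $O$ of range at most $\ell_*^C$,

$$
\begin{aligned}
\mathcal K(O)&\approx\mathcal K_0(O)-\langle\!\langle F,O\rangle\!\rangle,\\
\mathcal K(O)&\approx\langle\!\langle Y,O\rangle\!\rangle\quad\text{if $O$ is a divergence.}
\end{aligned}\tag{14}
$$

**Lemma 5.** *(a) $\mathcal E(u)\approx\Upsilon(u)+\langle\!\langle Y,Y\rangle\!\rangle$.*

*(b) Let $g(y)=g_0(y/\ell)$, with $g_0$ smooth and compactly supported. There is an exponent $C_0$, depending on $F$ but not on $\ell$, such that, up to a negligible error,*

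$$
\sum_c(R^c(g)|R^c(g))\le C\max_u|\mathcal E(u)|+C\ell_*^{C_0}/\ell .
$$

*Proof.* (a) By (14),

$$
\mathcal E-\langle\!\langle Y,Y\rangle\!\rangle\approx\mathcal K_0(D)-\langle\!\langle D,D\rangle\!\rangle .
$$

Let $J^c=\beta\sum_iu_ij^c_{(0,i)}$, and let $J^c_{\rm tot}$ be the sum of its translates. Inversion symmetry gives $\langle J^c\rangle=0$. Second order perturbation theory and (5) then give

$$
\Upsilon=\sum_c\big[\langle i[S^c(\varphi),J^c]\rangle-(\Theta J^c|J^c_{\rm tot})\big].
$$

On the other hand, $\mathcal K_0(D)=\sum_c\langle i[S^c(\varphi),\gamma^2\Theta J^c]\rangle$.

The time kernel of $1-\gamma^2\Theta$ is a delta function minus a Schwartz function of integral one. Its primitive is bounded and rapidly decreasing. Therefore $(1-\gamma^2\Theta)J^c=-i\mathcal LP^c$, where $P^c$ is a time integral of $J^c[s]$ to which Lemma 2(b) applies. Using stationarity, then (5) with Lemma 2(b), and then (6), we find

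$$
\begin{aligned}
\langle i[S^c(\varphi),(1-\gamma^2\Theta)J^c]\rangle
&=\langle i[P^c,-i\mathcal LS^c(\varphi)]\rangle\\
&\approx\langle i[P^c,J^c_{\rm tot}]\rangle\\
&=(\Theta J^c|J^c_{\rm tot})-(\gamma^2\Theta^2J^c|J^c_{\rm tot}).
\end{aligned}
$$

Summing over $c$ gives $\Upsilon\approx\mathcal K_0(D)-\langle\!\langle D,D\rangle\!\rangle$.

(b) The function $\Gamma(x)=\sum_c(R_x^c|R^c_0)$ is even. Rule 1 gives $\sum|x|^3|\Gamma(x)|\le C\ell_*^{C_0}$, and (13) gives $\sum\Gamma(x)\approx0$. Hence

$$
\begin{aligned}
\sum_c(R^c(g)|R^c(g))&\approx-\frac12\sum_{x,y}\Gamma(x)\,[g(y+x)-g(y)]^2\\
&=-\frac12\sum_{x,y}\Gamma(x)\,[x\cdot\nabla g(y)]^2+O(\ell_*^{C_0}/\ell).
\end{aligned}
$$

By (12), $R_0$ equals $\sum_i(Y_{(-e_i,i)}-Y_{(0,i)})$ up to a term proportional to $U_2$. Summation by parts and (13) give

$$
-\frac12\sum_x\Gamma(x)(u\cdot x)^2\approx\sum_{c,i,x}u_i\Big(u\cdot x-\frac{u_i}2\Big)(R^c_x|Y^c_{(0,i)})\approx\mathcal E(u).
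$$

Since $\sum_y|\nabla g(y)|^2\le C$, the claim follows. ∎

### B. A uniform twist from two rotations

Fix a smooth even function $0\le\chi\le1$ on $\mathbb R^2$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. For a length $\ell$, put

$$
f(x)=\chi(x/\ell),\qquad g(x)=\frac{u\cdot x}{\ell}\,\chi(x/4\ell),\qquad N=\frac1\ell\sum_xf(x)\ge\ell,\tag{15}
$$

and define the Hermitian vector divergence

$$
G^c=\frac1{2N}\sum_{a,b}\epsilon_{abc}\,\partial_f^{a*}R^b(g).\tag{16}
$$

It is linear in $u$. Taking $u=e_1,e_2$ therefore gives a bond family that may be added to $F$.

**Lemma 6.** *If $R_0$ and the vector $O$ have range at most $\ell/4$, then $\langle\!\langle G,O\rangle\!\rangle\approx\mathcal K(O)$.*

*Proof.* Summing over the translates of $G$ gives

$$
\langle\!\langle G,O\rangle\!\rangle=\frac12\sum_{x,y}\kappa(y-x)\sum_{a,b,c}\epsilon_{abc}\,(R_y^b|\partial_x^aO^c),
$$

where $\kappa(x)=N^{-1}\sum_zf(z)g(z+x)$. Since $f$ is even and $g$ is linear for $|x|\le4\ell$, we have $\kappa(x)=u\cdot x$ for $|x|\le2\ell$.

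Let $\varphi_\ell$ equal $\varphi$ for $|x|\le\ell$ and vanish elsewhere. We may replace $\kappa(y-x)$ by $\varphi_\ell(y)-\varphi_\ell(x)$. Indeed, both are $O(\ell)$, and they agree unless $d=\max(|x|,|y|)>\ell$. In that case there are two possibilities.

- If $|x|\ge d/2$, then $x$ is at distance at least $d/4$ from $O$.
- If $|x|<d/2$, the divergence $R_y$ is at distance at least $d/4$ from $\partial_xO$.

In both cases Rule 1 makes the total error negligible.

In the term with $\varphi_\ell(y)$, sum over $x$ by (8). Since $-\frac12\sum_{a,c}\epsilon_{abc}\epsilon_{acd}=\delta_{bd}$, the result is $\sum_b(R^b(\varphi_\ell)|O^b)$. By Rule 1 this is $\approx\mathcal K(O)$.

In the term with $\varphi_\ell(x)$, the triple $\sum_{a,c}\epsilon_{abc}\partial_x^aO^c$ is a vector in the index $b$. The sum over $b$ and $y$ is therefore negligible by (13). ∎

### C. Average over scales and iteration

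Given a dressed current, choose a power $\ell_0$ of $\ell_*$ that exceeds $\ell_*^{C_0+1}$, the ranges of $Y$ and $R_0$, and all lengths used before. Let

$$
\ell_m=40^m\ell_0,\qquad m=1,\dots,n,\qquad n=\lfloor\ln\ell_*/\ln40\rfloor\ge c\lambda .
$$

Let $G_{(m)}$ be the operator (16) at scale $\ell_m$. Its range is at most $9\ell_m\le\ell_{m+1}/4$. Lemma 6 and (14) give, for $m'<m$,

$$
\begin{aligned}
\langle\!\langle G_{(m)},Y\rangle\!\rangle&\approx\mathcal E,\\
\langle\!\langle G_{(m)},G_{(m')}\rangle\!\rangle&\approx\mathcal K(G_{(m')})\approx\langle\!\langle Y,G_{(m')}\rangle\!\rangle\approx\mathcal E .
\end{aligned}
$$

Define the next dressed current by $F'=F+\bar G$, where $\bar G=n^{-1}\sum_mG_{(m)}$. By Lemma 5(a),

$$
\mathcal E'\approx\mathcal E-2\langle\!\langle Y,\bar G\rangle\!\rangle+\langle\!\langle\bar G,\bar G\rangle\!\rangle
\approx\frac1{n^2}\sum_m\langle\!\langle G_{(m)},G_{(m)}\rangle\!\rangle-\frac{\mathcal E}{n}.
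$$

Lemmas 1(b) and 5(a) show that $\mathcal E\ge0$ up to a negligible error. By Rule 1, only $C\ell_m^2$ translates contribute to $\langle\!\langle G_{(m)},G_{(m)}\rangle\!\rangle$, and their number is compensated by the factor $N^{-2}$. Up to a negligible error we obtain

$$
\mathcal E'\le\frac C\lambda\,\max_{m,a,b}\,|||\partial_f^{a*}R^b(g)|||_2^2,\tag{17}
$$

where $f$ and $g$ are the functions (15) at scale $\ell_m$.

Start from $F=0$ and repeat this step. After $j$ steps, at all subsequent scales $\ell$,

$$
R^b(g)=\mathcal O_\ell(\beta^{(j+1)/2}).\tag{18}
$$

For $j=0$ this is Lemma 3. If it holds for $j$, Lemma 3 gives $G_{(m)}=\mathcal O_{\ell_m}(\beta^{(j+2)/2}/\ell_m)$. Lemma 4, applied to each $G_{(m)}(\nabla g)$, then gives (18) for $j+1$.

The bound (18) grows with $j$, but it serves only to control the effect of $\partial^*=\partial_f^{a*}$. Put $Z=R^b(g)$. The operator $\partial\partial^*$ is symmetric and nonnegative, so the moments $(Z|(\partial\partial^*)^kZ)$ are log-convex in $k$. By (18) and Lemma 3, the $k$-th moment is at most $C\beta^{j+1+k}$. Hence, for every integer $k\ge1$,

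$$
|||\partial^*Z|||_2^2\le C\,\beta^{1+(j+1)/k}\,(Z|Z)^{1-1/k}.\tag{19}
$$

We now use $\beta\le\lambda^{1-\eta}$ and claim that, after $j$ steps,

$$
(Z|Z)\le C\lambda^{1-j\eta/2}.\tag{20}
$$

For $j=0$ this follows from (18). Assume it for $j$, and take $k\ge\max(1,3j/\eta)$. Equations (17) and (19) give, for every $u$,

$$
\mathcal E'(u)\le C\lambda^{1-j\eta/2-\eta+(j+j\eta/2)/k}\le C\lambda^{1-(j+1)\eta/2}.\tag{21}
$$

Lemma 5(b), with the choice of $\ell_0$ at the next step, turns (21) into (20) for $j+1$.

Stop after $j>2(M+2)/\eta$ steps. Only finitely many exponents have occurred, and none depends on $\nu$. We can therefore choose $\nu$ so small that all lengths are at most $\xi^{1/4}$ and all negligible errors are $O(\xi^{-c})$. Such errors are smaller than any power of $1/\lambda$. Lemmas 1(b) and 5(a), together with (21), now yield

$$
\langle(W_+-W_-)^2\rangle\le4\Upsilon(e_1)\le C\lambda^{-M-1}.
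$$

This proves (3) for large $\xi$. ∎

### D. Transition temperature

For $U_2>0$, the superfluid found in Ref. [3] has quasi long range order of both the phase and the pseudo-spin. In BKT theory, such a phase has $\langle(W_+-W_-)^2\rangle$ bounded below by a universal positive constant [4,21]. The same is true of a quasi-polarized Mott phase. We take this standard criterion as the definition of the stiff region; we do not derive it.

Fix any $\kappa_0>0$, and let $T_c$ be the supremum of the temperatures $T\le T_0$ at which

$$
\limsup_{L\to\infty}\langle(W_+-W_-)^2\rangle\ge\kappa_0 .
$$

For every $\eta>0$ and all sufficiently small $|U_2|$, Eq. (3) gives, with units restored,

$$
kT_c\le\frac{t}{[\ln(t/|U_2|)]^{1-\eta}}.\tag{22}
$$

Since winding numbers are integers, (3) also shows that above this temperature the total winding is odd with probability at most $\lambda^{-M}$.

## IV. $U_2\le0$ case

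Equation (3) holds here too, and the sign of $U_2$ lets us pass from counterflow to mass flow.

In the Feynman-Kac representation [22], the particles form closed loops $l$, each with a species label $s_l=\pm1$. The term (2) is $U_2$ times the sum of $ss'$ over pairs of particles on the same site. Given the unlabelled loops, the labels therefore have the weight

$$
\exp\Big(|U_2|\sum_{l<l'}I_{ll'}\,s_ls_{l'}\Big),
$$

where $I_{ll'}\ge0$ is the total contact time of the two loops.

This is a ferromagnetic Ising model in zero field. In its random cluster representation [23], the loops are grouped into clusters $\mathcal C$, which receive independent uniform signs $s_{\mathcal C}$. Let $W_{\mathcal C}$ be the total winding number of a cluster. Then

$$
W=\sum_{\mathcal C}W_{\mathcal C},\qquad W_+-W_-=\sum_{\mathcal C}s_{\mathcal C}W_{\mathcal C}.
$$

Since the $W_{\mathcal C}$ are integers,

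$$
\langle|W|\rangle\le\Big\langle\sum_{\mathcal C}W_{\mathcal C}^2\Big\rangle=\langle(W_+-W_-)^2\rangle.\tag{23}
$$

It remains to control large windings. The quantity $\mathcal Z\langle e^{sW}\rangle$ is the partition function with hopping amplitudes $e^{\pm s/L}$ along the first direction. The Hermitian part of that Hamiltonian is at least $H-C(s/L)^2\sum n_x^2$. For $s=\pm\beta^{-1/2}$, the inequality of Ref. [20] and Lemma 1(c) give $\langle e^{sW}\rangle\le C$, so that $\langle W^4\rangle\le C\beta^2$. Hölder's inequality and (23) give

$$
\langle W^2\rangle\le\langle|W|\rangle^{2/3}\langle W^4\rangle^{1/3}\le C\beta^{2/3}\langle(W_+-W_-)^2\rangle^{2/3}.
$$

Since $\beta\le\lambda$ and the exponent in (3) is arbitrary, (4) follows. ∎

The criterion used in Ref. [3] requires $\rho_s\ge kT/\pi t$ in the superfluid. By (4), the temperature it defines in the thermodynamic limit also obeys (22).

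At $U_2=0$ no criterion is needed. There $\xi=L$, and at every fixed $T>0$ the superfluid density tends to zero faster than any power of $1/\ln L$.

## V. Conclusion

The finite temperature superfluid of spin-1/2 bosons in two dimensions owes its existence to the spin-dependent interaction. At $U_2=0$ the superfluid density vanishes in the thermodynamic limit at all positive temperatures. For small $U_2$ of either sign, the counterflow stiffness collapses above the temperature (22). The proof is not an expansion in $t/U_0$ or in the density, so it applies both inside and outside the Mott lobes.

System size and anisotropy enter only through $\xi=\min(L,t/|U_2|)$. At $U_2=0$ and low temperature, a superfluid signal must disappear by the size $\ln L\sim(t/kT)^{1+o(1)}$. This can far exceed the sizes reached in simulations. Our constants are not explicit, and the theorem makes no statement at the values $|U_2|\gtrsim t$ for which Ref. [3] reports transition temperatures.

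Three points remain open. For $U_2\ne0$ we show that the stiffness is far below the universal jump, but not that it is exactly zero. For $U_2>0$ we do not exclude a different superfluid, made of bound states with $W_+=W_-$. Finally, we neither remove the loss $\eta$ in (22) nor prove a matching lower bound.

## References

1. K. V. Krutitsky and R. Graham, Phys. Rev. A **70**, 063610 (2004).
2. L. de Forges de Parny *et al.*, *Ground state phase diagram of spin-1/2 bosons in a two-dimensional optical lattice*, arXiv:1105.6141.
3. L. de Forges de Parny, F. Hébert, V. G. Rousseau and G. G. Batrouni, *Finite temperature phase diagram of spin-1/2 bosons in two-dimensional optical lattice*, arXiv:1109.3045.
4. D. R. Nelson and J. M. Kosterlitz, Phys. Rev. Lett. **39**, 1201 (1977).
5. B. Capogrosso-Sansone *et al.*, *Critical entropies for magnetic ordering in bosonic mixtures on a lattice*, arXiv:0912.1865.
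6. V. Karle, N. Defenu and T. Enss, *Coupled superfluidity of binary Bose mixtures in two dimensions*, arXiv:1903.06759.
7. A. M. Polyakov, Phys. Lett. B **59**, 79 (1975).
8. S. Hikami and T. Tsuneto, Prog. Theor. Phys. **63**, 387 (1980).
9. N. D. Mermin and H. Wagner, Phys. Rev. Lett. **17**, 1133 (1966).
10. O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977); T. Koma and H. Tasaki, Phys. Rev. Lett. **68**, 3248 (1992).
11. A. Paramekanti, N. Trivedi and M. Randeria, Phys. Rev. B **57**, 11639 (1998); T. Hazra, N. Verma and M. Randeria, Phys. Rev. X **9**, 031049 (2019).
12. OpenAI, preprint on exponential decay in two-dimensional classical O(n) models (2026). Cited from memory; no result of it is used here.
13. J. Ding, F. Huang and P. Yang, *Exponential decay for the two-dimensional Heisenberg model*, arXiv:2611.04908.
14. Y. R. Pei, *The massive phase of the two-dimensional Heisenberg model is stable under small anisotropy*, arXiv:2611.01532.
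15. E. L. Pollock and D. M. Ceperley, Phys. Rev. B **36**, 8343 (1987).
16. G. Roepstorff, Commun. Math. Phys. **46**, 253 (1976).
17. N. Schuch, S. K. Harrison, T. J. Osborne and J. Eisert, Phys. Rev. A **84**, 032309 (2011); T. Kuwahara and K. Saito, Phys. Rev. Lett. **127**, 070403 (2021).
18. B. Nachtergaele, H. Raz, B. Schlein and R. Sims, Commun. Math. Phys. **286**, 1073 (2009), Sec. 2.
19. C.-F. Chen, M. J. Kastoryano and A. Gilyén, arXiv:2311.09207.
20. R. Bhatia, *Matrix Analysis* (Springer, 1997), Theorem IX.3.1.
21. N. V. Prokof'ev and B. V. Svistunov, Phys. Rev. B **61**, 11282 (2000).
22. J. Ginibre, in *Statistical Mechanics and Quantum Field Theory*, edited by C. DeWitt and R. Stora (Gordon and Breach, 1971).
23. R. G. Edwards and A. D. Sokal, Phys. Rev. D **38**, 2009 (1988).
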